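# Slow growth of the differential: volume-preserving flows in dimension at least three

Claude

*Autonomous unpublished manuscript*

The *growth sequence* of a diffeomorphism $f$ of a compact Riemannian manifold is
$$\Gamma_n(f):=\max\left(\|df^n\|_\infty,\ \|df^{-n}\|_\infty\right).$$
Polterovich [Po-02] showed that this sequence cannot grow arbitrarily slowly if $f\neq \mathrm{Id}$ is a Hamiltonian diffeomorphism of a closed symplectic manifold with $\pi_2=0$. For general diffeomorphisms there is no such restriction. Polterovich and Sodin [Po-So-01, Po-So-04] constructed nontrivial diffeomorphisms of the ball, equal to the identity near the boundary, whose growth along a subsequence is as slow as one wishes. The volume-preserving case in dimension $d\geq 3$ was left open, in two forms.

* **(Q1)** [Po-So-01] Can these diffeomorphisms of the ball be chosen volume-preserving?
* **(Q2)** [Po-02, 1.4.G(iv)] Is there a closed manifold of dimension at least 3 on which the volume-preserving diffeomorphisms fixing a given point admit a growth bound? The definition is recalled in Section 1.

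The slow volume-preserving examples known to us all rely on an action of a circle or a torus on the whole manifold. This is the case for the skew products of Polterovich [Po-02] and Borichev [Bo-04], and for the examples of Fuchs [Fu-06] on manifolds with an effective action of $\mathbb T^2$.

We show that the answer to (Q1) is yes and that the answer to (Q2) is no. We start from a twist flow, whose differential grows linearly (Section 2). If its frequency has zero mean along a second family of circles, an arbitrarily slow motion along those circles undoes the twist exactly (Section 4). This motion must be cut off, which creates a new twist. The main point is that an open ball contains an infinite tower of circle actions, each able to undo the twist of the previous one (Section 3). We pass to the limit by the conjugation method of Anosov and Katok [An-Ka-70] (Section 6).

In short, Theorem 5.1 says the following.

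**Every open ball in a manifold of dimension at least 3 carries a smooth volume-preserving flow, ergodic on the ball and trivial outside it, whose derivatives of all orders grow as slowly as one wishes along a sequence of integer times.**

## 1. Growth bounds

Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $\mu$ be a smooth positive density on $M$, called the volume. Diffeomorphisms and vector fields are $C^\infty$. We write $\phi_X^t$ for the flow of a vector field $X$.

Following [Po-02], an increasing sequence $w(n)\to+\infty$ of positive numbers is a *growth bound* for a group $G$ of diffeomorphisms if, for each $f\in G\setminus\{\mathrm{Id}\}$, there is $c>0$ such that $\Gamma_n(f)\geq c\,w(n)$ for all $n$. Question (Q2) concerns the identity component $G(M,\mu,x_0)$ of the group of volume-preserving diffeomorphisms fixing $x_0\in M$.

To measure higher derivatives, we embed $M$ in a Euclidean space and fix $C^r$ norms $\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ on maps from $M$ to that space. We normalize them so that $\|df\|_\infty\leq\|f\|_1$. For fixed $t$, the map $X\mapsto\phi^t_X$ is continuous in the $C^\infty$ topology.

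Unless stated otherwise, $d\geq 3$. We fix an open set $U\subset M$ diffeomorphic to $\mathbb R^d$. After multiplying $\mu$ by a constant, we assume $\mu(U)=1$.

## 2. Twist flows

Put $\mathbb T=\mathbb R/\mathbb Z$ and $Q=(0,1)^{d-1}$. A point of $\mathbb T\times Q$ is written $(\theta,b)$, where
$$b=(z,y),\qquad z\in(0,1),\quad y\in(0,1)^{d-2}.$$

**Definition 2.1.** An *angle chart* is a diffeomorphism $(\theta,b)$ from an open set $V\subset U$ onto $\mathbb T\times Q$ which sends $\mu$ to the Lebesgue measure.

The domain of an angle chart has full measure in $U$. If $a\in C_c^\infty(Q)$, the field $a(b)\partial_\theta$ extends by zero to a smooth divergence-free field on $M$. Its flow is the *twist flow*
$$(\theta,b)\mapsto(\theta+t\,a(b),\,b).$$
Its differential contains the term $t\,da$, so it grows linearly unless $a=0$.

For a function $\psi$ on $\mathbb T\times Q$, we put
$$P\psi(\theta,y):=\int_0^1\psi(\theta,z,y)\,dz.$$
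We regard $P\psi$ as a function on $\mathbb T\times Q$ which is independent of $z$.

We will use the following elementary fact twice.

**Lemma 2.1.** *An open disk is mapped onto any open rectangle of the same area by an area-preserving diffeomorphism which intertwines their central symmetries.*

*Proof.–* Center the disk at the origin and let $\ell(x_1)$ be the length of its vertical chord at abscissa $x_1$. The map
$$(x_1,x_2)\mapsto\left(\int_0^{x_1}\ell(t)\,dt,\ \frac{x_2}{\ell(x_1)}\right)$$
is an odd diffeomorphism onto a rectangle, with Jacobian 1. A linear map of determinant 1 adjusts the sides. $\square$

## 3. A tower of circle actions

**Proposition 3.1.** *There are angle charts $(\theta_k,z_k,y_k):V_k\to\mathbb T\times Q$, $k\geq1$, such that*
$$V_1\subset V_2\subset\cdots,\qquad \bigcup_k V_k=U,$$
*and*
$$\partial_{\theta_{k+1}}=\partial_{z_k}\quad\text{on }V_k.\tag{1}$$

In dimension 3 the picture is the following. Adding an axis to the open solid torus $V_k$ turns it into a solid cylinder. Gluing the two ends of this cylinder gives the next solid torus $V_{k+1}$, in which the old circles are meridians. Neither operation adds any volume.

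*Proof.–* The action-angle coordinates
$$(\theta,I)\mapsto\sqrt{I/\pi}\,(\cos2\pi\theta,\sin2\pi\theta)$$
map $\mathbb T\times(0,1)$ onto a punctured disk of area 1 and preserve area. Composing with Lemma 2.1, we get an area-preserving open embedding
$$\Pi:\mathbb T\times(0,1)\to(0,1)^2.$$
Since $d\geq3$, we can write $y=(I,y')$ with $y'\in(0,1)^{d-3}$. Define $j:\mathbb T\times Q\to\mathbb T\times Q$ by
$$j(\theta;\,z,I,y')=\big(z \bmod 1;\ \Pi(\theta,I),\,y'\big).$$
This is a volume-preserving open embedding, and it sends $\partial_z$ to $\partial_\theta$. Its image lies in $(\mathbb T\setminus\{0\})\times Q$, which is diffeomorphic to $\mathbb R^d$.

Take copies $V_1,V_2,\dots$ of $\mathbb T\times Q$, and use $j$ to identify each $V_k$ with an open subset of $V_{k+1}$. Their increasing union $N$ is a smooth manifold. It has a countable basis, and it is Hausdorff because any two points lie in a common $V_k$. The Lebesgue measures agree on overlaps and define a smooth positive density on $N$ of total mass 1. Equation (1) holds by construction.

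A compact subset of $N$ lies in some $V_k$, hence in the open subset $\{\theta_{k+1}\neq0\}$ of $V_{k+1}$, which is diffeomorphic to $\mathbb R^d$. By Proposition A.1, $N$ is diffeomorphic to $\mathbb R^d$. By Proposition A.2, there is a volume-preserving diffeomorphism from $N$ onto $U$. It transports the charts to $U$. $\square$

## 4. Undoing a twist

### 4.1 Choice of the twists

We choose numbers $0<\delta_k\leq 1/(k+2)$ and functions $u_k\in C_c^\infty(Q)$. In the $k$-th chart, put
$$Q_k=[\delta_k,1-\delta_k]^{d-1},\qquad K_k=\mathbb T\times Q_k,\qquad S_k=\mathbb T\times\operatorname{supp}u_k.$$
Thus $K_k$ and $S_k$ are compact subsets of $V_k$. We require:

**(C1)** $u_k(z,y)=z$ in a neighbourhood of $Q_k$.

**(C2)** $S_k\subset K_{k+1}$.

**(C3)** The union of the $K_k$ is $U$.

These choices are made by induction. Given $\delta_k$, choose $u_k$ satisfying (C1). Any given compact subset of $V_{k+1}$ lies in $K_{k+1}$ if $\delta_{k+1}$ is small enough. Apply this to the union of $S_k$ and the sets
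$$\left\{b_i\in\left[\tfrac1{k+3},\,1-\tfrac1{k+3}\right]^{d-1}\right\}\subset V_i,\qquad i\leq k+1.$$
This gives (C2) and (C3). By (C1) and (C2), $K_k$ lies in the interior of $K_{k+1}$. Hence every compact subset of $U$ lies in some $K_k$.

Define the divergence-free fields
$$W_k:=u_k\,\partial_{\theta_k},\qquad Y_k:=(\partial_zu_k)\,\partial_{\theta_k},$$
and the volume-preserving diffeomorphisms
$$h_k^s:=\phi^s_{W_k},\qquad g_k:=\phi^1_{Y_k}.$$
These objects are now fixed. In particular, they will not depend on the required rate of growth.

### 4.2 An exact formula

**Lemma 4.1.**

*(a) The map $g_k$ is the identity on $K_k$. It commutes with every diffeomorphism which is the identity outside $K_k$.*

*(b) For every $s\in\mathbb R$, we have $(h^s_k)_*Y_{k+1}=Y_{k+1}+sY_k$.*

*Proof.–* By (C1), $Y_k=\partial_{\theta_k}$ on the invariant set $K_k$, so its flow has period 1 there. Two bijections, one equal to the identity on $K_k$ and the other on its complement, commute. This proves (a).

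Outside $S_k$, we have $h_k^s=\mathrm{Id}$ and $Y_k=0$, so (b) holds there. On $S_k$, conditions (C1), (C2) and equation (1) give
$$Y_{k+1}=\partial_{\theta_{k+1}}=\partial_{z_k}.$$
In the $k$-th chart, $h_k^s(\theta,b)=(\theta+su_k(b),b)$. This map preserves $S_k$ and sends $\partial_z$ to $\partial_z+s(\partial_zu_k)\partial_\theta$. This proves (b). $\square$

**Proposition 4.1.** *Let $q,n$ be positive integers, and let $F_n$ be the time-one map of*
$$\frac1qY_k+\frac1nY_{k+1}.$$
*Then $F_n^{\,n}=g_{k+1}$.*

*Proof.–* Put $h=h_k^{n/q}$. By Lemma 4.1(b), the field equals $\frac1n h_*Y_{k+1}$. Therefore
$$F_n=h\circ\phi^{1/n}_{Y_{k+1}}\circ h^{-1}.\tag{2}$$
It follows that $F_n^{\,n}=h\circ g_{k+1}\circ h^{-1}$. Since $h$ is the identity outside $K_{k+1}$, it commutes with $g_{k+1}$. $\square$

Thus a perturbation of size $1/n$ of the twist field $Y_k/q$ has, at time $n$, a flow which *does not depend on $n$*. Each point in the support of $Y_k$ makes one full turn in the variable $z$, and its rotations in $\theta$ cancel because $\int_0^1\partial_zu_k\,dz=0$. The same cancellation of a function of zero mean underlies the skew products of [Po-02, Bo-04]. Proposition 3.1 allows us to repeat it indefinitely inside $U$.

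### 4.3 Birkhoff averages

The next statement is needed only for ergodicity. All $L^1$ norms are taken on $U$, and $P$ refers to the $k$-th chart.

**Proposition 4.2.** *Fix $k$ and $q$. If $\chi$ is continuous on $M$ and vanishes outside $K_k$, then*
$$\limsup_{n\to\infty}\Big\|\frac1n\sum_{m=0}^{n-1}\chi\circ F_n^{\,m}-\int\chi\,d\mu\Big\|_{L^1}\leq\Big\|P\chi-\int\chi\,d\mu\Big\|_{L^1}.$$

*Proof.–* Put $s=n/q$ and $h=h_k^s$. By (2) and the invariance of $\mu$ under $h$, we may replace the average by
$$A_n:=\frac1n\sum_{m=0}^{n-1}(\chi\circ h)\circ\phi^{m/n}_{Y_{k+1}}.$$
The flows of $Y_{k+1}$ and $\partial_{\theta_{k+1}}$ preserve $K_{k+1}$ and agree on it, while $\chi\circ h$ vanishes outside it. On $V_{k+1}$ we can therefore use the second flow in this formula.

Work in the $k$-th chart, and take a point $(\theta,z,y)$ with $nz\notin\mathbb Z$. Let $z_0\in(0,1/n)$ be congruent to $z$ modulo $1/n$. The flow of $\partial_{\theta_{k+1}}$ has period 1. By (1), the orbit of our point at the times $m/n$ consists of the points
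$$(\theta,\ z_0+m/n,\ y),\qquad 0\leq m<n.$$
Moreover,
$$(\chi\circ h)(\theta,z,y)=\chi(\theta+sz,\,z,\,y).$$
Indeed, $u_k=z$ on $Q_k$, and both sides vanish when $(z,y)\notin Q_k$. With $\theta^*=\theta+sz_0$, we obtain
$$A_n(\theta,z,y)=\frac1n\sum_{m=0}^{n-1}\chi\left(\theta^*+\frac mq,\ z_0+\frac mn,\ y\right).$$
Group the terms according to $m$ modulo $q$. Each group is $1/q$ times a Riemann sum of mesh $q/n$. Since $\chi$ is uniformly continuous,
$$A_n(\theta,z,y)=\frac1q\sum_{i=0}^{q-1}P\chi\left(\theta^*+\frac iq,\ y\right)+o(1),$$
with a uniform remainder. For fixed $z$, the map $\theta\mapsto\theta^*+i/q$ is a translation of $\mathbb T$. The triangle inequality in $L^1$ gives the result. $\square$

## 5. The main result

**Theorem 5.1.** *Let $M$ be a closed connected manifold of dimension $d\geq3$ with a smooth volume $\mu$, and let $U\subset M$ be an open set diffeomorphic to $\mathbb R^d$. Let $w(n)\to+\infty$ be a sequence of positive numbers, and let $\mathcal N$ be an infinite set of positive integers.*

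*Every $C^\infty$ neighbourhood of $0$ contains a divergence-free vector field $X$, vanishing outside $U$, whose time-one map $f$ has the following properties for some sequence $n_1<n_2<\cdots$ in $\mathcal N$.*

1. *For every $k$, we have $\|f^{\pm n_k}\|_k\leq w(n_k)$. In particular,*
$$\Gamma_{n_k}(f)\leq w(n_k).$$
2. *For every $x\in M$, we have $f^{n_k}(x)\to x$.*
3. *The restriction of $f$ to $U$ is ergodic for $\mu$. In particular, $f\neq\mathrm{Id}$.*

This answers (Q1) and (Q2).

**Corollary 5.1.** *Let $B$ be a closed Euclidean ball of dimension at least 3, and let $w(n)\to+\infty$. There is a volume-preserving diffeomorphism $f\neq\mathrm{Id}$ of $B$, which is the time-one map of a flow supported in the interior of $B$, such that*
$$\liminf_{n\to\infty}\frac{\Gamma_n(f)}{w(n)}=0.$$

**Corollary 5.2.** *For every closed connected manifold $M$ of dimension at least 3, every smooth volume $\mu$ and every $x_0\in M$, the group $G(M,\mu,x_0)$ admits no growth bound.*

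*Proof of the corollaries.–* Apply the theorem with $\sqrt w$ in place of $w$. For the first corollary, place $B$ in a large flat torus and take for $U$ a smaller concentric open ball. For the second, take a ball $U$ not containing $x_0$. The whole flow of $X$ then fixes $x_0$, so $f\in G(M,\mu,x_0)\setminus\{\mathrm{Id}\}$. Since $\Gamma_{n_k}(f)/w(n_k)\to0$, the sequence $w$ is not a growth bound. $\square$

## 6. Proof of Theorem 5.1

Let $\mathcal X$ be the Fréchet space of smooth divergence-free fields on $M$ which vanish outside $U$. Equip it with a complete metric defining the $C^\infty$ topology.

Choose functions $\varphi_1,\varphi_2,\dots\in C_c(U)$, bounded by 1, which span a dense subspace of $L^1(U)$. Inserting zero functions in the list if necessary, we may assume that $\varphi_i$ vanishes outside $K_i$.

We construct by induction integers $n_k\in\mathcal N$ and volume-preserving diffeomorphisms $H_k$, equal to the identity outside $K_k$. We put
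$$X_k:=\frac1{n_k}(H_k)_*Y_k\in\mathcal X.$$
By Lemma 4.1(a),
$$\phi_{X_k}^{n_k}=H_k\circ g_k\circ H_k^{-1}=g_k.\tag{3}$$
The integers will satisfy
$$w(n_k)\geq1+\max\left(\|g_k\|_k,\ \|g_k^{-1}\|_k\right).\tag{4}$$

We also construct nested closed balls $\mathcal B_k\subset\mathcal X$, centered at $X_k$ and of radius in $(0,1/k]$. Every $X\in\mathcal B_k$ will satisfy
$$\|\phi_X^{\pm n_k}-g_k^{\pm1}\|_k<\frac1k,\tag{5}$$
and
$$\Big\|\frac1{n_k}\sum_{m=0}^{n_k-1}\varphi_i\circ\phi_X^m-\int\varphi_i\,d\mu\Big\|_{L^1}<4d\,\delta_{k-1}\qquad(1\leq i<k).\tag{6}$$
For fixed $n_k$, these are open conditions on $X$.

**The first step.** Take $H_1=\mathrm{Id}$. Choose $n_1\in\mathcal N$ so large that (4) holds and that $X_1=Y_1/n_1$ is interior to the prescribed neighbourhood of $0$. By (3), a small ball $\mathcal B_1$ inside that neighbourhood satisfies (5). Condition (6) is empty.

**From $k$ to $k+1$.** Apply Lemma B.1, in the $k$-th chart and with $\delta=\delta_k$, to the functions $\varphi_i\circ H_k$, $i\leq k$. It gives a volume-preserving diffeomorphism $\kappa$, equal to the identity outside $K_k$, which commutes with the translations of $\theta_k$. Put $G=H_k\circ\kappa$. The lemma says that
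$$\Big\|P(\varphi_i\circ G)-\int\varphi_i\,d\mu\Big\|_{L^1}<4d\,\delta_k\qquad(i\leq k).\tag{7}$$
Since $Y_k=\partial_{\theta_k}$ on $K_k$, we have $\kappa_*Y_k=Y_k$. Thus $X_k=\frac1{n_k}G_*Y_k$.

For an integer $n\in\mathcal N$ still to be chosen, put
$$n_{k+1}=n,\qquad H_{k+1}=G\circ h_k^{n/n_k}.$$
The map $H_{k+1}$ preserves $\mu$ and is the identity outside $S_k\subset K_{k+1}$. Lemma 4.1(b) gives
$$X_{k+1}=G_*\left(\frac1{n_k}Y_k+\frac1nY_{k+1}\right)=X_k+\frac1n\,G_*Y_{k+1}.\tag{8}$$

None of $G$, $Y_{k+1}$ and $g_{k+1}$ depends on $n$. Hence the following three statements hold for all large $n$.

* Inequality (4) holds at rank $k+1$, because $w(n)\to+\infty$.
* The field $X_{k+1}$ lies in the interior of $\mathcal B_k$, by (8).
* The field $X_{k+1}$ satisfies (6) at rank $k+1$. Indeed, by (8) its time-one map is $G\circ F_n\circ G^{-1}$, with $q=n_k$. We apply Proposition 4.2 to $\chi=\varphi_i\circ G$ and use (7).

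Fix such an $n>n_k$ in $\mathcal N$. By (3), the field $X_{k+1}$ also satisfies (5) at rank $k+1$. A sufficiently small closed ball $\mathcal B_{k+1}\subset\mathcal B_k$ around it completes the induction.

**The limit.** By completeness, the balls $\mathcal B_k$ have a common point $X$. This is a smooth divergence-free field on all of $M$, vanishing outside $U$, and it satisfies (5) and (6) for every $k$. Put $f=\phi^1_X$.

Assertion 1 follows from (4) and (5).

The map $g_k$ is the identity on $K_k$ and outside $U$. By (C3), each point of $M$ is therefore fixed by $g_k$ for all large $k$. Assertion 2 follows from (5).

Finally, $U$ is invariant under $f$. By the mean ergodic theorem, the Birkhoff averages of $\varphi_i$ converge in $L^1(U)$ to the conditional expectation of $\varphi_i$ with respect to the invariant sets. By (6) and $\delta_k\to0$, this conditional expectation is constant. Since the $\varphi_i$ span a dense subspace, the same holds for every function in $L^1(U)$. This proves assertion 3. $\square$

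## 7. Examples and limits of the result

### 7.1 Ergodic examples on every manifold

Take for $U$ the complement of the cut locus of a point of $M$. It is diffeomorphic to a star-shaped open subset of $\mathbb R^d$, hence to $\mathbb R^d$. Its complement is nonempty and has measure zero.

Thus every closed connected manifold of dimension at least 3 carries an ergodic volume-preserving diffeomorphism which has fixed points and arbitrarily slow growth along a subsequence. This includes manifolds without any nontrivial circle action, such as closed hyperbolic manifolds. The existence of smooth ergodic flows on all these manifolds is due to Anosov [An-74]. What is added here is the control of the derivatives.

### 7.2 Surfaces

The assumption $d\geq3$ is necessary. By a theorem of Polterovich and Sikorav (see [Po-02, Section 1.1]), an area-preserving diffeomorphism $f\neq\mathrm{Id}$ of $\mathbb T^2$ which is isotopic to the identity and has a fixed point satisfies $\Gamma_n(f)\geq cn$ for all $n$.

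### 7.3 The need for a subsequence

Corollary 5.1 cannot hold along the full sequence of integers. This follows from two classical theorems. A compact group acting effectively by Lipschitz homeomorphisms on a connected Riemannian manifold is a Lie group [Re-Sc-97]. A homeomorphism of finite order of a connected manifold which is the identity on a nonempty open set is the identity [Ne-31].

**Proposition 7.1.** *Let $O\subset M$ be open and nonempty. There is a sequence $v(n)\to+\infty$ such that every diffeomorphism $f\neq\mathrm{Id}$ equal to the identity on $O$ satisfies*
$$\max_{m\leq n}\Gamma_m(f)\geq v(n)\quad\text{for all large }n.$$

*Proof.–* We claim that for each integer $L\geq1$ there is an integer $N(L)$ with the following property: if $f=\mathrm{Id}$ on $O$ and $\Gamma_m(f)\leq L$ for all $m\leq N(L)$, then $f$ moves no point by more than $1/L$.

If not, the Arzelà–Ascoli theorem gives a nontrivial homeomorphism, equal to the identity on $O$, all of whose positive and negative iterates are $L$-Lipschitz. The closure of these iterates is a nontrivial compact group, hence a Lie group by [Re-Sc-97]. It contains a nontrivial element of finite order, contradicting [Ne-31].

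Take $N(L)$ strictly increasing and put $v(n)=\max\{L\mid N(L)\leq n\}$ for large $n$. A given $f\neq\mathrm{Id}$ moves some point by more than $1/v(n)$ once $n$ is large, so the claim applies. $\square$

We do not know whether the subsequence $\Gamma_{n_k}(f)$ in Corollary 5.1 can be bounded.

## Appendix A. Open cells and their volumes

The first statement is the well-known smooth version of a theorem of Brown [Br-61].

**Proposition A.1.** *Let $N$ be a smooth manifold with a countable basis. If every compact subset of $N$ lies in an open set diffeomorphic to $\mathbb R^d$, then $N$ is diffeomorphic to $\mathbb R^d$.*

*Proof.–* We use the disk theorem [Pa-60]: two orientation-preserving embeddings of a closed $d$-ball into a connected oriented $d$-manifold without boundary differ by a compactly supported diffeomorphism.

The assumption gives smoothly embedded closed balls $E_i$ exhausting $N$, with $E_i$ in the interior of $E_{i+1}$. Let $B_i\subset\mathbb R^d$ be the closed ball of radius $i$ centered at $0$. Given a diffeomorphism $\alpha_i:B_i\to E_i$, choose a diffeomorphism $\beta:B_{i+1}\to E_{i+1}$ such that $\beta^{-1}\circ\alpha_i$ preserves orientation. By the disk theorem, $\beta^{-1}\circ\alpha_i$ extends to a diffeomorphism $\gamma$ of $B_{i+1}$. Then $\alpha_{i+1}=\beta\circ\gamma$ extends $\alpha_i$. The maps $\alpha_i$ together define a diffeomorphism $\mathbb R^d\to N$. $\square$

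The second statement is a special case of the extension of Moser's theorem by Greene and Shiohama [Gr-Sh-79].

**Proposition A.2.** *Let $d\geq2$. If two smooth positive densities on $\mathbb R^d$ have the same finite total mass, some diffeomorphism of $\mathbb R^d$ sends one to the other.*

## Appendix B. An equidistribution lemma

The approximation of permutations of cubes by diffeomorphisms used below is classical; see [An-Ka-70, Br-Ga-03].

**Lemma B.1.** *Let $0<\delta<1/2$ and $R=[\delta,1-\delta]^{d-1}$. Let $\psi_1,\dots,\psi_r$ be continuous functions on $\mathbb T\times Q$, bounded by 1 and vanishing outside $\mathbb T\times R$. There is a volume-preserving diffeomorphism $\kappa$ of $\mathbb T\times Q$, equal to the identity outside $\mathbb T\times R$ and commuting with the translations of $\theta$, such that*
$$\Big\|P(\psi_i\circ\kappa)-\int\psi_i\Big\|_{L^1}<4d\,\delta\qquad(i\leq r).$$

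*Proof.–* We first work on $\mathbb T\times R$, with $R$ rescaled to the unit cube. Let $\mathcal G$ be the group of volume-preserving diffeomorphisms which are compactly supported in the interior and commute with the translations of $\theta$. Let $\overline{\mathcal G}$ be its closure among measure-preserving maps, for the strong topology of the operators $\psi\mapsto\psi\circ\kappa$ on $L^1$. These operators are isometries, so $\overline{\mathcal G}$ is closed under composition. For measure-preserving maps, convergence in measure implies convergence in this topology.

The following maps belong to $\overline{\mathcal G}$.

*(a) The shear $(\theta,b)\mapsto(\theta+Nz,b)$, for $N\in\mathbb N$.* Multiply $Nz$ by a cut-off equal to 1 on most of the cube.

*(b) The half-turn, in a coordinate plane, of a box in the cube.* Here $\theta$ and the points outside the box are fixed. Write the box as a rectangle times a box of dimension $d-3$, and identify the rectangle with a disk by Lemma 2.1. Rotate the disk through the angle $\pi\rho$. The cut-off $\rho$ is smooth, compactly supported, radial in the disk, and equal to 1 on most of the box.

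*(c) Any permutation, by translations, of the $p^{d-1}$ cubes of a regular subdivision.* Two adjacent cubes are exchanged by a half-turn of their union followed by a half-turn of each, all in the same coordinate plane. Such a plane exists because $d-1\geq2$. These exchanges generate all permutations.

*(d) The map $(\theta,z,y)\mapsto(\theta,z,\,y+zv\bmod1)$, for $v\in\mathbb Z^{d-2}$.* Replacing $zv$ by $\lfloor pz\rfloor v/p$ gives a permutation as in (c). These permutations converge to the map in measure as $p\to\infty$.

Identifying $\mathbb T\times R$ with $\mathbb T^d$ up to a null set, we conclude that $\overline{\mathcal G}$ contains
$$\Lambda_N(\theta,z,y)=\left(\theta+Nz,\ z,\ y+z\,(N^2,\dots,N^{d-1})\right).$$
Consider a nonconstant character, with frequency $m_0$ in $z$, $m_1$ in $\theta$ and $(m_2,\dots,m_{d-1})$ in $y$. After composition with $\Lambda_N$, its frequency in $z$ is
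$$m_0+m_1N+\cdots+m_{d-1}N^{d-1}.$$
This is nonzero for large $N$, so the mean in $z$ vanishes. Trigonometric polynomials are dense in $L^1$, and taking the mean in $z$ is a contraction of $L^1$. Hence the mean in $z$ of $\psi_i\circ\Lambda_N$ tends in $L^1$ to the total mean of $\psi_i$. Fix $N$ large and approximate $\Lambda_N$ by $\kappa\in\mathcal G$. We can arrange that, for all $i$, the mean in $z$ of $\psi_i\circ\kappa$ is within $\delta$ in $L^1$ of the total mean of $\psi_i$.

Now return to the original scale and extend $\kappa$ by the identity. Put $\ell=1-2\delta$ and $R'=[\delta,1-\delta]^{d-2}$. The function $P(\psi_i\circ\kappa)$ is within $\delta$, in $L^1(\mathbb T\times Q)$, of
$$\ell^{\,2-d}\,\mathbf 1_{R'}(y)\int\psi_i .$$
Since $|\int\psi_i|\leq1$ and
$$\big\|\ell^{\,2-d}\mathbf 1_{R'}-1\big\|_{L^1}=2(1-\ell^{\,d-2})\leq4(d-2)\delta,$$
the total error is less than $4d\,\delta$. $\square$
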